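\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sb}{{\mathcal S}^*}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lc}{{\rm lc}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Local metrizability of the semialgebraic Stone--\v{C}ech compactification]{On the local metrizability of the semialgebraic Stone--\v{C}ech compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a semialgebraic set and $\beta_s^*M$ its semialgebraic Stone--\v{C}ech compactification. Fernando and Gamboa showed that a point of $\beta_s^*M$ has a metrizable neighborhood exactly when it is a point of local compactness of $M$, or a point outside $M$ adherent to the one-dimensional part of $M$. We give a short direct proof. It rests on the triangulation theorem and on one explicit family of functions, which shows that the lines through a missing boundary point of a simplex of dimension $\geq2$ produce an uncountable discrete subspace of $\beta_s^*M$. An appendix treats in the same way their results on formal and semialgebraic paths.
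\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M\subset\R^m$ is an arbitrary semialgebraic set, and a \emph{semialgebraic function} is a continuous function with semialgebraic graph. The bounded ones form an $\R$-algebra $\Sb(M)$. Its space of maximal ideals $X:=\beta_s^*M$, with the Zariski topology, is the \emph{semialgebraic Stone--\v{C}ech compactification} of $M$, and $\partial M:=X\setminus M$ is the \emph{remainder}. We write $\cl_X$ for closure in $X$ and $\cl$ for Euclidean closure.

Let $M_{\lc}$ be the set of points at which $M$ is locally compact. Let $M_{\leq1}$ and $M_{\geq2}$ be the sets of points of $M$ of local dimension $\leq1$ and $\geq2$, and let $\ol{M}_{\leq1}$ be the closure of $M_{\leq1}$ in $M$. Put
$$
E:=\cl_X(\ol{M}_{\leq1})\setminus\ol{M}_{\leq1}=\cl_X(M_{\leq1})\setminus M.
$$
The finitely many isolated points of $M$ have no effect on $E$. For any space $Y$ we write $\eta(Y)$ for its set of \emph{endpoints}, that is, of points $y$ with an open neighborhood $V$ such that $(V,y)$ is homeomorphic to $([0,1),0)$.

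\subsection{Metrizable neighborhoods}
Countable bases of neighborhoods do not tell the points of $M$ from those of $\partial M$ \cite[4.8, 4.9]{fg3}. Fernando and Gamboa found that metrizable neighborhoods nearly do. Their result, which first appeared in \cite{fg2}, is the main theorem of \cite{fg3}: \emph{a point of $X$ has a metrizable neighborhood if and only if it lies in $M_{\lc}\cup E$} \cite[4.12]{fg3}.

Their proof identifies a closed neighborhood of the point with $\beta_s^*Z$ for a closed semialgebraic set $Z\subset M$. It then invokes their earlier global criterion \cite[5.17]{fg1}, by which $Z_{\geq2}$ is compact if $\beta_s^*Z$ is metrizable. For points of the remainder it also uses the description of the maximal ideals that are Jacobson radicals of principal ideals \cite[4.11]{fg3}. That description depends on formal paths and on results about chains of prime ideals \cite[3.3, 4.10]{fg3}. We know of no later proof.

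\subsection{A direct approach}
We prove the same statement as Theorem \ref{main} without any of these tools. After a triangulation only two cases have to be understood. An open edge adds at most one point to $M$ at each end. An open simplex of dimension $\geq2$ with a boundary point $p\notin M$ adds a point for each line $L$ through $p$ that meets it, and the functions
$$
f_L(x):=\min\Big\{1,\frac{\dist(x,L)}{\|x-p\|^2}\Big\}
$$
isolate these uncountably many points from one another. This cannot happen in a compact metric space. The global criterion then becomes a consequence, as does the analogous theorem for neighborhoods in $\partial M$ (Corollary \ref{cons}).

\subsection{Related ideas}
The closest argument known to us is due to Machura and Osiak \cite[\S4]{mo}. They prove that the space of $\R$-places of $\R(x,y)$ is not metrizable by finding, in a subspace, a continuum of disjoint open sets indexed by one coefficient of a series. Lemma \ref{pencil} is a geometric form of that idea. That different lines through a puncture give different points of $X$ is noted in \cite[A.1(ii)]{fg3}, and comparison with a power of $\|x-p\|$ is used in \cite[3.1, 4.5]{fg3}. Lemma \ref{ends} is part of \cite[3.5(i)]{fg3}, which refers to \cite[4.19]{fg1}. We have not consulted the proofs in \cite{fg1}, and we claim no priority for these two lemmas taken separately.

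\subsection*{Structure of the article}
Section \ref{s2} contains standard background. Section \ref{s3} studies the limits in $X$ of segments of $M$, and Section \ref{s4} deduces the theorem. Appendix \ref{app}, which is not used elsewhere, gives short proofs of the density and first countability theorems of \cite{fg3}.

\section{Preliminaries on semialgebraic sets and maximal spectra}\label{s2}

\subsection{Semialgebraic sets}\label{tri}
Besides the elementary properties of semialgebraic sets and of their dimension, we need two textbook results.
\begin{itemize}
\item[(L)] \emph{A bounded semialgebraic function on $(0,1)$ has a limit at $0$} \cite[2.5.3]{bcr}.
\item[(T)] \emph{Given semialgebraic subsets $S_1,\ldots,S_r$ of a compact semialgebraic set $S$, there is a semialgebraic homeomorphism from $S$ onto a finite simplicial complex that takes each $S_i$ onto a union of open simplices} \cite[9.2.1]{bcr}.
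\end{itemize}

A semialgebraic homeomorphism preserves $\Sb(M)$, local compactness and local dimension, so it preserves all the objects defined in the Introduction. Let $U\subset M$ be semialgebraic. We may make $M$ bounded by means of $x\mapsto x/(1+\|x\|)$ and apply (T) to $\cl(M)$. Hence we may assume that $M$ and $U$ are unions of open simplices of a finite complex. We call this \emph{triangulating $(M,U)$}, or \emph{triangulating $M$} if $U=M$.

An open simplex $\sigma\subset M$ of the complex is \emph{maximal} if it misses the closures of the other open simplices contained in $M$. Maximal simplices are open in $M$, and each open simplex contained in $M$ lies in the closure of a maximal one.

\subsection{Maximal spectra}
We identify $a\in M$ with the ideal of functions vanishing at $a$. The basic properties of $X$ are the following.

\emph{The space $X$ is compact Hausdorff and $M$ is a dense subspace. Each $f\in\Sb(M)$ has a continuous extension $\widehat f:X\to\R$. These extensions separate points, and the sets $\{\widehat f\neq0\}$ form a basis of $X$.}

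\begin{proof}
This is well known, and we recall the argument for completeness. Let $q\in X$ and $f\in\Sb(M)$, and suppose that $f-c\notin q$ for all $c\in\R$. For each $c$ there is $g_c\in\Sb(M)$ with $h_c:=1-g_c(f-c)\in q$. As $g_c$ is bounded, $h_c\geq1/2$ on $f^{-1}(I_c)$ for some open interval $I_c\ni c$. Finitely many $I_c$ cover the compact set $\cl(f(M))$. The sum of the corresponding $h_c^2$ lies in $q$ and is $\geq1/4$, so it is a unit, which is absurd.

Hence $\Sb(M)/q=\R$, and we let $\widehat f(q)$ be the class of $f$. The sets $\{\widehat f\neq0\}$ are then the basic Zariski open sets. As nonnegative functions are squares, $f\mapsto\widehat f(q)$ preserves absolute values. So $\{\widehat f>c\}$ is the basic open set defined by $f-c+|f-c|$, and likewise $\{\widehat f<c\}$ is open. The functions $\widehat f$ are thus continuous, and they clearly separate points. Therefore $X$ is Hausdorff, and it is compact like every maximal spectrum. Finally, the traces $\{f\neq0\}$ of the basic sets on $M$ are open in $M$, include the traces of all open balls, and are empty only if $f=0$. So $M$ is a dense subspace.
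\end{proof}

By density,
\begin{equation}\label{dense}
V\subset\cl_X(V\cap M)\quad\text{for every open set }V\subset X.
\end{equation}
In particular, if $V\cap M$ lies in a compact subset of $M$, then $V\subset M$. Conversely, open subsets of $X$ are locally compact. Thus
\begin{equation}\label{int}
M_{\lc}=\Int_X(M).
\end{equation}
The same argument shows that every dense locally compact subset of $M$ is open in $X$. As $M_{\lc}$ contains the maximal simplices of a triangulation, it is the largest such subset, in agreement with \cite{fg3}.

\section{Points of the remainder associated with segments}\label{s3}

\subsection{Limits of segments}

\begin{lem}\label{limit}
Let $(p,a)$ be an open segment contained in $M$. Then $\gamma(t):=p+t(a-p)$ converges in $X$ as $t\to0^+$. If $p\notin M$, the limit lies in $\partial M$.
\end{lem}
\begin{proof}
For each $f\in\Sb(M)$ the limit of $f(\gamma(t))$ exists by (L), and it is the value of $\widehat f$ at every cluster point of $\gamma(t)$. As the functions $\widehat f$ separate points, there is at most one cluster point. As $X$ is compact, $\gamma(t)$ converges. If the limit lies in $M$, it is the Euclidean limit $p$.
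\end{proof}

\subsection{Simplices of dimension at least two}

\begin{lem}\label{pencil}
Let $\sigma\subset M$ be an open simplex of dimension $\geq2$ and let $p\in\cl(\sigma)\setminus M$. Then $\cl_X(\sigma)$ has an uncountable discrete subspace. In particular, it is not metrizable.
\end{lem}
\begin{proof}
Uncountably many lines through $p$ meet $\sigma$, because $\sigma$ contains a segment that is not collinear with $p$. For each such line $L$ choose $a\in L\cap\sigma$. The segment $(p,a)$ lies in $\sigma$, and Lemma \ref{limit} gives a limit $q_L\in\cl_X(\sigma)\cap\partial M$. Since $p\notin M$, the function
$$
f_L(x):=\min\Big\{1,\frac{\dist(x,L)}{\|x-p\|^2}\Big\}
$$
belongs to $\Sb(M)$. It vanishes on $L\cap M$. On any other line $L'$ through $p$ we have $\dist(x,L)=c\|x-p\|$ for a constant $c>0$, so $f_L=1$ on $L'\cap M$ near $p$. Hence
$$
\widehat{f_L}(q_L)=0\qquad\text{and}\qquad\widehat{f_L}(q_{L'})=1\quad\text{for }L'\neq L.
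$$
The points $q_L$ are therefore distinct and form a discrete subspace. A compact metrizable space has a countable basis, so its discrete subspaces are countable.
\end{proof}

\subsection{Edges}

\begin{lem}\label{ends}
The set $E$ is finite. Each $q\in E$ has an open neighborhood $V\subset M_{\leq1}\cup\{q\}$ in $X$ such that $(V,q)$ is homeomorphic to $([0,1),0)$.
\end{lem}
\begin{proof}
Triangulate $M$. Then $M_{\leq1}$ consists of the maximal open edges and finitely many vertices. By Lemma \ref{limit}, applied at both ends, the affine parametrization of a maximal open edge $\sigma$ extends to a continuous map $\gamma:[0,1]\to X$. Its image is compact, so it equals $\cl_X(\sigma)$. Each such edge thus contributes at most two points to $E$, and $E$ is finite.

Let $q\in E$, say $q=\gamma(0)$. Define $h:M\to\R$ by
$$
h(\gamma(t)):=\min\{t,\tfrac12\}\quad\text{for }0<t<1,\qquad h:=\tfrac12\quad\text{on }M\setminus\sigma.
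$$
It is continuous on $\sigma$ and constant on $M\setminus\gamma([0,\frac12])$. These two sets are open in $M$, and they cover $M$ because $q\notin M$. So $h\in\Sb(M)$, and $\widehat h(\gamma(t))=t$ for $0\leq t\leq\frac12$. The open set $V:=\{\widehat h<\frac12\}$ meets $M$ in $\gamma((0,\frac12))$, so $V\subset\gamma([0,\frac12])$ by \eqref{dense}. Hence $V=\gamma([0,\frac12))$, and $\widehat h:V\to[0,\frac12)$ is a homeomorphism with inverse $\gamma$.
\end{proof}

\section{Local metrizability of the maximal spectrum}\label{s4}

\subsection{Points with metrizable neighborhoods}

\begin{thm}[Fernando--Gamboa]\label{main}
Let $M$ be a semialgebraic set. A point of $X=\beta_s^*M$ has a metrizable neighborhood in $X$ if and only if it belongs to
$$
M_{\lc}\cup E=M_{\lc}\cup\big(\cl_X(\ol{M}_{\leq1})\setminus\ol{M}_{\leq1}\big).
$$
\end{thm}

What remains is to find, near every other point, a simplex to which Lemma \ref{pencil} applies.

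\begin{lem}\label{simplex}
Let $W$ be a neighborhood of a point $q\in X\setminus(M_{\lc}\cup E)$. For a suitable triangulation of $M$ there is an open simplex $\sigma\subset M$ of dimension $\geq2$ with $\cl(\sigma)\not\subset M$ and $\cl_X(\sigma)\subset W$.
\end{lem}
\begin{proof}
As $X$ is regular, there is a basic open set $V=\{\widehat f\neq0\}$ with $q\in V$ and $\cl_X(V)\subset W$. The set $U:=V\cap M$ is semialgebraic and open in $M$. Triangulate $(M,U)$, and let $C$ be the union of the Euclidean closures of the open simplices of dimension $\geq2$ contained in $U$. It suffices to show that $C\not\subset M$.

Suppose that $C\subset M$. Being compact, $C$ is closed in $X$. The set $U\setminus C$ is open in $M$ and is covered by simplices of dimension $\leq1$, so it lies in $M_{\leq1}$. By \eqref{dense},
$$
V\subset\cl_X(U)\subset C\cup\cl_X(M_{\leq1})\subset M\cup E.
$$
As $E$ is finite, $V\setminus E$ is an open neighborhood of $q$ contained in $M$. Then $q\in M_{\lc}$ by \eqref{int}, a contradiction.
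\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{int}, $M_{\lc}$ is a metrizable open subset of $X$. The points of $E$ have metrizable neighborhoods by Lemma \ref{ends}. By Lemmas \ref{simplex} and \ref{pencil}, every neighborhood of any other point contains a non-metrizable subspace.
\end{proof}

\subsection{Consequences}
The first two assertions below are due to Fernando and Gamboa; see \cite[3.5(i)]{fg3} and \cite[5.17]{fg1}.

\begin{cor}\label{cons}
\begin{itemize}
\item[(i)] $\eta(X)=\eta(M)\cup E$. Hence the set in Theorem \ref{main} also equals $M_{\lc}\cup\eta(X)$.
\item[(ii)] $X$ is metrizable if and only if $M_{\geq2}$ is compact.
\item[(iii)] A point of $\partial M$ has a metrizable neighborhood in $\partial M$ if and only if it lies in $E$.
\end{itemize}
\end{cor}
\begin{proof}
(i) Lemma \ref{ends} and Theorem \ref{main} give $E\subset\eta(X)\subset M_{\lc}\cup E$, and clearly $\eta(M)\subset M_{\lc}$. As $M_{\lc}$ is open in $X$, the spaces $M$ and $X$ have the same endpoints in $M_{\lc}$.

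(ii) If $X$ is metrizable, then $\partial M=E$. By Lemma \ref{ends} no point of $E$ is adherent to $M_{\geq2}$. So this closed subset of $M$ is closed in $X$, hence compact. Conversely, if $M_{\geq2}$ is compact, then $X=M_{\geq2}\cup\cl_X(M_{\leq1})=M\cup E$. Thus $M$ and the neighborhoods of Lemma \ref{ends} form a finite open cover of $X$ by second countable sets, and Urysohn's metrization theorem applies.

(iii) The points of $E$ are isolated in $\partial M$ by Lemma \ref{ends}. Let $W$ be a neighborhood in $X$ of a point of $\partial M\setminus E$. Take $\sigma$ as in Lemma \ref{simplex} and $p\in\cl(\sigma)\setminus M$, and put $r(x):=\|x-p\|$. The compact set $\cl_X(\sigma)\cap\{\widehat r=0\}$ lies in $W\cap\partial M$ and contains all the points $q_L$ of Lemma \ref{pencil}, so it is not metrizable.
\end{proof}

\appendix
\section{Points of the remainder associated with formal paths}\label{app}

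We prove here the other theorems announced in the abstract of \cite{fg3}. The use of tubes around truncations and the reduction to a punctured triangle are taken from \cite[4.9, 4.3]{fg3}.

Assume that $M$ is bounded. Let $F$ be the real closed field of real Puiseux series in a positive infinitesimal ${\tt t}$, with order function $\omega$. Let $F_0$ be the subfield of series that are algebraic over $\R({\tt t})$. Semialgebraic sets and functions have extensions $S_F$ and $f_F$ to $F$, and a first-order statement with real parameters holds over $\R$ if and only if it holds over $F$ \cite[\S5.1--3]{bcr}. The same is true of $F_0$.

For $\alpha\in M_F$ and $f\in\Sb(M)$, the series $f_F(\alpha)$ is bounded by a real number, so it has order $\geq0$. Taking its constant term gives a homomorphism $\Sb(M)\to\R$, whose kernel is a point $q_\alpha\in X$. By continuity, $q_\alpha\in M$ if and only if $\alpha(0)\in M$. Put
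$$
\widehat\partial M:=\{q_\alpha:\alpha\in M_F\}\setminus M,\qquad\widetilde\partial M:=\{q_\alpha:\alpha\in M_{F_0}\}\setminus M.
$$
Both sets are preserved by semialgebraic homeomorphisms. A substitution ${\tt t}\mapsto{\tt t}^n$ turns $\alpha$ into a tuple of power series without changing $q_\alpha$, so these are the sets studied in \cite{fg3}.

\begin{lem}\label{member}
Let $q_\alpha\in\widehat\partial M$ and let $Z$ be a closed semialgebraic subset of $M$. Then $q_\alpha\in\cl_X(Z)$ if and only if $\alpha\in Z_F$.
\end{lem}
\begin{proof}
If $\alpha\in Z_F$, then $\widehat f(q_\alpha)=0$ whenever $f$ vanishes on $Z$, so every basic neighborhood of $q_\alpha$ meets $Z$. Now let $\alpha\notin Z_F$ and $Z\neq\varnothing$. Put $d:=\dist(\cdot,Z)$ and $p:=\alpha(0)\notin M$. We have $d_F(\alpha)>0$ and $\omega(\|\alpha-p\|)>0$, so $d_F(\alpha)\geq\|\alpha-p\|^k$ for some integer $k\geq1$. The extension of $\min\{1,d(x)/\|x-p\|^k\}$ is $0$ on $Z$ and $1$ at $q_\alpha$.
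\end{proof}

\begin{thm}
The space $X$ is first countable at every point $q_\alpha\in\widehat\partial M$.
\end{thm}
\begin{proof}
For integers $k,n\geq1$ let $\alpha_k$ be the finite sum of the terms of $\alpha$ of exponent $\leq k$, and put
$$
T_{k,n}:=\{x\in M:\ \|x-\alpha_k(s)\|<s^k\text{ for some }s\in(0,\tfrac1n)\}.
$$
This set is semialgebraic and open in $M$, and $s={\tt t}$ shows that $\alpha\in(T_{k,n})_F$. By Lemma \ref{member}, $q_\alpha\notin\cl_X(M\setminus T_{k,n})$, so $\cl_X(T_{k,n})$ is a neighborhood of $q_\alpha$.

Given a neighborhood $W\neq X$ of $q_\alpha$, choose $f\in\Sb(M)$ with $\widehat f(q_\alpha)\neq0$ and $\cl_X(\{f\neq0\})\subset W$. Let $d:\R^m\to\R$ be the distance to the nonempty set $Z:=\{f=0\}$. As $\alpha\notin Z_F$, we have $d_F(\alpha)>2{\tt t}^k$ for some $k$. As $d$ is $1$-Lipschitz, $d_F(\alpha_k)>{\tt t}^k$. The semialgebraic function $d(\alpha_k(s))-s^k$ has constant sign on some interval $(0,\frac1n)$, and evaluation at ${\tt t}$ shows that this sign is positive. So $T_{k,n}$ misses $Z$, and $\cl_X(T_{k,n})\subset W$.
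\end{proof}

\begin{thm}
The closure of $\widetilde\partial M$ contains $\partial M$. The closures of $\widehat\partial M\setminus\widetilde\partial M$ and $\partial M\setminus\widehat\partial M$ contain $\partial M\setminus E$, which is all of $\partial M$ if $M=M_{\geq2}$.
\end{thm}
\begin{proof}
The limit in Lemma \ref{limit} is $q_\alpha$ for $\alpha=p+{\tt t}(a-p)$. So the points of $E$ and the points $q_L$ of Lemma \ref{pencil} lie in $\widetilde\partial M$, and the first assertion follows from Lemma \ref{simplex}.

Let $W$ be a neighborhood of a point of $\partial M\setminus E$, and take $\sigma$ as in Lemma \ref{simplex}. Choose affine coordinates with $0\in\cl(\sigma)\setminus M$ and $e_1,e_1+e_2\in\sigma$. We work in the plane spanned by $e_1,e_2$. The punctured triangle $T:=\{0\leq x_2\leq x_1\leq1\}\setminus\{0\}$ lies in $\sigma$ and is closed in $M$. In particular, $\cl_X(T)\subset W$.

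The path $\alpha:=({\tt t},{\tt t}\exp(-{\tt t}))\in T_F$ gives a point $q_\alpha\in W\cap\widehat\partial M$. Suppose that $q_\alpha=q_\mu$ with $\mu\in M_{F_0}$. As $F_0$ has transcendence degree one over $\R$, some nonzero real polynomial satisfies $P(\mu_1,\mu_2)=0$. Lemma \ref{member}, applied to $M\cap\{P(x_1,x_2)=0\}$, gives $P(\alpha)=0$. This is impossible because $\exp(-{\tt t})$ is transcendental over $\R({\tt t})$. So $W$ meets $\widehat\partial M\setminus\widetilde\partial M$.

Finally, let $q$ be a cluster point in $X$ of $(s,s^{\sqrt2})\in T$ as $s\to0^+$. Then $q\in W\cap\partial M$. Suppose that $q=q_\mu$ with $\mu\in M_F$. For all rationals $0<u<\sqrt2<v$ the curve lies in $T\cap\{x_1^v\leq x_2\leq x_1^u\}$, so $\mu_1>0$ and $\mu_1^v\leq\mu_2\leq\mu_1^u$ by Lemma \ref{member}. Moreover $\mu_1(0)=\widehat{x_1}(q)=0$, so $\omega(\mu_1)>0$. The rational number $\omega(\mu_2)/\omega(\mu_1)$ therefore lies in every such interval $[u,v]$, which is absurd. So $W$ meets $\partial M\setminus\widehat\partial M$.
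\end{proof}

\begin{thebibliography}{BCR}

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: \emph{Real algebraic geometry}. Ergeb. Math. Grenzgeb. (3) \textbf{36}, Springer, Berlin, 1998.

\bibitem[FG1]{fg1} J.F. Fernando, J.M. Gamboa: On the semialgebraic Stone--\v{C}ech compactification of a semialgebraic set. \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), no. 7, 3479--3511. Cited as quoted in \cite{fg3}.

\bibitem[FG2]{fg2} J.F. Fernando, J.M. Gamboa: On spectral types of semialgebraic sets. Preprint (2013), arXiv:1310.6291.

\bibitem[FG3]{fg3} J.F. Fernando, J.M. Gamboa: On the remainder of the semialgebraic Stone--\v{C}ech compactification of a semialgebraic set. \emph{J. Pure Appl. Algebra} \textbf{222} (2018), no. 1, 1--18. Results are numbered as in arXiv:1503.07567.

\bibitem[MO]{mo} M. Machura, K. Osiak: Spaces of $\R$-places of rational function fields. Preprint (2008), arXiv:0803.0676.

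\end{thebibliography}

\end{document}
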